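\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\sT}{\mathsf T}

\begin{document}
\title{The limits of Peltier supercooling:\\ Sharp bounds for the pulsed control of a thermoelectric junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pulse of electric current can make a Peltier junction colder, for a short time, than any steady current can. How cold can it get? We answer this question for the standard model, a heat equation in which the current acts bilinearly at the boundary and quadratically in the bulk. For a leg of constant cross-section, the lowest temperature reachable with currents bounded by $M$ is, in natural units,
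\[\frac{2\pi}{\log M-(4\log 2-1)\log\log M+O(1)}.\]
If the shape of the leg is optimised too, the leading constant $2\pi$ becomes $4$. For single pulses we compute the optimum over all shapes exactly, for every $M$. Finally, whatever the shape, no modulation of the current brings the long-time average temperature below the steady optimum.
\end{abstract}

\noindent\textbf{AMS classification (MSC2020):} 35K20, 35B51, 49K20, 80A19, 93C20.

\section{Introduction}
\subsection{Scope of the paper}

In a thermoelectric cooler, one current has two opposite effects. It removes heat at the cold junction (the Peltier effect) and it releases heat throughout the material (the Joule effect). For steady currents, this competition leads to Ioffe's bound \cite{Ioffe},
\[\sT_{\rm hot}-\sT_{\rm cold}\leq \tfrac12 Z\,\sT_{\rm cold}^2,\]
where $Z$ is the figure of merit of the material. The bound does not depend on the shape of the device.

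Joule heat, however, needs time to diffuse to the junction. A sudden increase of the current therefore takes the junction briefly below Ioffe's limit. This is \emph{Peltier supercooling}, first reported in 1958 \cite{SF}. Since the work of Landecker and Findlay \cite{LF} in 1961, many waveforms and shapes have been proposed in order to amplify it (see section~\ref{Se:Bib}). Behind these proposals lies one question:
\begin{center}\emph{Given the peak current, what is the lowest temperature that any waveform can produce, and how much can be gained by shaping the device?}\end{center}
Each pulse is followed by a period of overheating, which raises a second question:
\begin{center}\emph{Can repeated pulses beat Ioffe's limit on average?}\end{center}

We give a sharp asymptotic answer to the first question, and an exact answer for single pulses in optimally shaped legs. The answer to the second is negative. The main difficulty lies in the lower bounds. The control problem is bilinear, so first-order optimality conditions do not certify global optimality, and we need estimates that hold for all currents at once.

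\subsection{Mathematical set-up}

\paragraph{The model.} Consider a leg $0<\xi<L$ with cross-section $A(\xi)$. Its Seebeck coefficient $\alpha$, resistivity $\varrho$, thermal conductivity $\lambda$ and heat capacity $C_v$ are constant, and $Z=\alpha^2/(\varrho\lambda)$. Under a current $I(t)$, the absolute temperature solves
\[C_vA\,\sT_t=(\lambda A\,\sT_\xi)_\xi+\varrho I^2/A,\qquad \lambda A\,\sT_\xi=\alpha I\sT\ \text{ at }\xi=0,\qquad \sT=\sT_{\rm hot}\ \text{ at }\xi=L.\]
Set $S=\int_0^LA^{-1}$, $x=S^{-1}\int_0^\xi A^{-1}$, $u=Z\sT$, $\tau=Z\sT_{\rm hot}$ and $j=\alpha SI/\lambda$. Starting from thermal equilibrium, we obtain
\begin{equation}\label{Eq:Main}
\begin{cases}
c(x)u_t=u_{xx}+j(t)^2&\text{in }(0,1)\times(0,\infty),\\
u_x(0,t)=j(t)u(0,t),\quad u(1,t)=\tau,\\
u(\cdot,0)=\tau.
\end{cases}
\end{equation}
The coefficient $c$ is proportional to $A^2$. A leg of constant cross-section corresponds, after rescaling time, to $c\equiv1$.

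\begin{definition}
A \emph{shape} is a smooth positive function $c$ on $[0,1]$. A \emph{current} is a bounded measurable function $j$. A \emph{single pulse} is a nonnegative current that is nondecreasing up to some time and nonincreasing afterwards.
\end{definition}

For $M>0$ we study
\[m_c(M):=\inf\{u(0,T):\ T>0,\ |j|\leq M\},\qquad m_*(M):=\inf_c m_c(M).\]
We write $m_1$ when $c\equiv 1$. We denote by $m_{\rm pulse}(M)$ the infimum of $u(0,T)$ over all shapes, all $T>0$ and all single pulses bounded by $M$.

\paragraph{Classical facts.} We use the following consequences of linear parabolic theory \cite[Chapters III--IV]{LSU}. Problem \eqref{Eq:Main} has a unique weak solution. It is continuous on $[0,1]\times[0,\infty)$, and smooth in open time intervals where $j$ is smooth. If $j_n\to j$ boundedly and almost everywhere, the solutions converge locally uniformly. The comparison principle holds, a supersolution being a function $w$ with
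\[cw_t\geq w_{xx}+j^2,\qquad w_x(0,t)\leq jw(0,t),\qquad w(1,t)\geq\tau.\]

\subsection{Steady and unsteady currents: first discussion}

For a constant current $j\geq0$, the solution converges uniformly to a steady state with junction temperature
\[U(j):=\frac{\tau+j^2/2}{1+j}.\]
The minimum of $U$ is Ioffe's limit $u_*:=\sqrt{1+2\tau}-1$, reached at $j=u_*$. Thus $M/u_*$ is the ratio of the peak current to the best steady current.

\begin{lemma}\label{Le:Basic}
If $|j|\leq M$, then $u\geq\tau/(1+M)$, and replacing $j$ by $j_+$ does not increase $u$. If $0\leq j\leq M$, then $u\leq\tau+M^2/2$.
\end{lemma}
\begin{proof}
The function $\tau(1+Mx)/(1+M)$ is a subsolution. Since $u>0$, the solution for $j$ is a supersolution for $j_+$. If $j\geq0$, then $\tau+M^2(1-x^2)/2$ is a supersolution.
\end{proof}

By this lemma and by density, a lower bound valid for all $|j|\leq M$ on $[0,T]$ only has to be proved when
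\begin{equation}\label{Eq:Smooth}
j\in C_c^\infty(0,T),\qquad 0\leq j\leq M.
\end{equation}
In that case $u$ is smooth on $[0,1]\times[0,T]$.

\section{Main results}

We treat in turn the uniform leg, legs of arbitrary shape, and time averages.

\paragraph{Standing assumption.} The parameter $\tau>0$ is arbitrary and fixed. Constants denoted by $C$ or $O(1)$ may depend on it.

\subsection{The uniform leg}

\begin{theorem}\label{Th:Uniform}
As $M\to\infty$,
\[\frac{2\pi}{m_1(M)}=\log M-(4\log2-1)\log\log M+O(1).\]
\end{theorem}

The model therefore has no positive minimal temperature, but reaching a temperature $\sT$ requires a current of order $\exp(2\pi/(Z\sT))$, up to a power of $Z\sT$. The first two terms do not depend on the hot temperature. The proof is in section~\ref{Se:Uniform}.

\subsection{Optimising the shape}

\subsubsection{An exact formula for single pulses}

Let $\Theta(a):=2a+\frac52a^2+a^3$, and let $a_1>0$ be the solution of $\Theta(a_1)=\tau$.

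\begin{theorem}\label{Th:Pulse}
If $M\leq a_1$, then $m_{\rm pulse}(M)=U(M)$. If $M>a_1$, then
\[m_{\rm pulse}(M)=a(2+a),\]
where $a\in(0,a_1)$ is the unique solution of
\begin{equation}\label{Eq:aM}
M=\frac{a_1^3}{a^2}\exp\Big(\frac2a-\frac2{a_1}\Big).
\end{equation}
The infimum is approached by nondecreasing currents in the shapes $c(x)=e^{x/\e}$, as $\e\to0$.
\end{theorem}

In physical variables these shapes are wedges: $A$ is an affine function of $\xi$, with the junction at the thin end. As an example, take $\tau=1$. The lowest steady temperature is $0.732\,\sT_{\rm hot}$. The limit for single pulses is $0.618\,\sT_{\rm hot}$ when $M=3u_*$, and $0.539\,\sT_{\rm hot}$ when $M=10u_*$. The theorem is proved in section~\ref{Se:Pulse}, using the barriers built in section~\ref{Se:Barriers}.

\subsubsection{A bound for all shapes and all currents}

\begin{theorem}\label{Th:General}
For every $M\geq\tau/2$,
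\begin{equation}\label{Eq:General}
\frac1{m_*(M)}\leq\frac1\tau+\frac38+\frac14\log\frac{2M}{m_*(M)}.
\end{equation}
Moreover, $m_*(M)\sim 4/\log M$ as $M\to\infty$.
\end{theorem}

Hence, for large currents, the best shapes divide the minimal temperature of the uniform leg by $\pi/2$. At this order, several pulses do no better than one. The proof, in section~\ref{Se:General}, uses a monotonicity property of the adjoint state.

\subsection{No gain on average}

We write $\langle f\rangle:=\frac1T\int_0^Tf$.

\begin{theorem}\label{Th:Average}
For every shape $c$ and every $M>0$ there is a constant $C$ such that, for all $T>0$ and all currents $0\leq j\leq M$,
\[\langle u(0,\cdot)\rangle\geq U(\langle j\rangle)-\frac CT.\]
Consequently, $\liminf_{T\to\infty}\langle u(0,\cdot)\rangle\geq u_*$ for every current, of any sign.
\end{theorem}

The proof is in section~\ref{Se:Average}.

\subsection{Bibliographical references}\label{Se:Bib}

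The closest work concerns the design of pulses. To our knowledge, the idea that a current growing like $(T-t)^{-1/2}$ produces a cooling which does not saturate goes back to Landecker and Findlay \cite{LF}. Lemma~\ref{Le:LF} below is a rigorous form of that idea. Nonstationary regimes were also analysed in the Soviet literature, see \cite{BI}; we know these early works only indirectly. Square pulses were studied by Snyder et al.\ \cite{Snyder}. Thonhauser et al.\ \cite{TMZR} compared several waveforms numerically, and found that a quadratic pulse raises the temperature drop from $108$\,K to $116$\,K, against $82$\,K in steady state. The benefit of a small cross-section at the junction was investigated in \cite{HRJ,Yang}. These works evaluate particular families of currents and shapes. We are not aware of an earlier sharp lower bound valid for all waveforms. A logarithmic gain also occurs in a different problem, steady cooling with graded materials \cite{Bian}.

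Whether a pulse can give net cooling has been examined by simulation, and a gain has been reported for some triangular pulses \cite{PA}. Theorem~\ref{Th:Average} shows that, within \eqref{Eq:Main}, no gain over the best steady current can be sustained. It does not cover system models with external thermal resistances.

Several of our tools are classical. We compare cumulative masses as in \cite{Vazquez}. The monotonicity of a quotient of one-dimensional heat kernels belongs to the theory of total positivity \cite{KM}. Testing an equation against the inverse of its solution is the device of Donsker and Varadhan \cite{DV}. We prove the versions that we need.

\section{Construction of the barriers $V_k$}\label{Se:Barriers}

The function $X(a):=(a/a_1)^3e^{2/a_1-2/a}$ is an increasing bijection from $(0,a_1]$ onto $(0,1]$. Define $\theta$ and $\kappa$ on $(0,1]$ by
\[\theta(X(a))=\Theta(a),\qquad \kappa(X(a))=\frac a{X(a)}.\]
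We have $X'/X=(2+3a)/a^2$ and $\Theta'=(1+a)(2+3a)$. It follows that $\kappa$ decreases from $+\infty$ to $a_1$, and that
\begin{equation}\label{Eq:theta}
\theta'(X(a))=\frac{a^2(1+a)}{X(a)},\qquad \theta''=-\kappa^2.
\end{equation}
Equation \eqref{Eq:aM} reads $\kappa(X(a))=M$.

The steady state for a constant current $k$ has slope
\[F(k):=\frac{k\tau-k^2-k^3/2}{1+k}\]
at $x=1$. Since $F'(k)=(\tau-\Theta(k))/(1+k)^2$, the function $F$ increases on $[0,a_1]$. Moreover $F(a_1)=a_1^2(1+a_1)=\theta'(1)$. For $k\geq0$ we set
\[V_k(x):=\tau-(1-x)F(\min(k,a_1))-\int_x^1(y-x)\min(k,\kappa(y))^2\,dy.\]
Let $\ell_k=1$ if $k\leq a_1$, and $\ell_k=\kappa^{-1}(k)$ otherwise. For $k\leq a_1$, $V_k$ is the steady state. For $k>a_1$, \eqref{Eq:theta} shows that $V_k=\theta$ on $[\ell_k,1]$, and that on $[0,\ell_k]$ it is the second-order Taylor polynomial of $\theta$ at $\ell_k$.

\begin{proposition}\label{Pr:V}
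\begin{enumerate}
\item[(i)] $V_0=\tau$, and $V_k$ is nonincreasing in $k$.
\item[(ii)] $V_k''+k^2\geq0$, with equality on $[0,\ell_k]$, and $V_k'(0)=kV_k(0)$.
\item[(iii)] $V_M(0)$ is the value stated in Theorem~\ref{Th:Pulse}.
\item[(iv)] If $0\leq k\leq M$, then on $[0,1]$
\[R_k[V_M]:=(1+kx)V_M'-kV_M+k^2\big(x+\tfrac k2x^2\big)\geq0.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Point (i) and the first part of (ii) follow from the definition. The rest of (ii) and (iii) is clear when $k\leq a_1$. If $k>a_1$, write $\ell_k=X(a)$, so that $k\ell_k=a$. Then
\[V_k(0)=\Theta(a)-a^2(1+a)-\tfrac12a^2=a(2+a),\qquad V_k'(0)=ka(1+a)+ka=kV_k(0).\]

For (iv), note that $R_k[V]'=(1+kx)(V''+k^2)$ for any $V$. By (ii), $R_k[V_k]=0$ on $[0,\ell_k]$. The derivative of $R_k[V_M]$ has the sign of $k-\min(M,\kappa)$, so $R_k[V_M]$ is minimal at $\ell_k$. At that point $V_M=V_k$ and $V_M'\geq V_k'$: the slopes are equal if $k\geq a_1$, and are ordered by the monotonicity of $F$ otherwise. Hence $R_k[V_M](\ell_k)\geq R_k[V_k](\ell_k)=0$.
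\end{proof}

\section{Single pulses (proof of Theorem~\ref{Th:Pulse})}\label{Se:Pulse}

\subsection{The lower bound}

Fix a shape and a single pulse $j\leq M$. By approximation, we may assume that $j$ is a step function.

\emph{First step: the current rises.} By Proposition~\ref{Pr:V}(ii), $V_k$ is a stationary subsolution while $j=k$. By (i), the inequality $u\geq V_k$ implies $u\geq V_{k'}$ for $k'\geq k$. Since $u(\cdot,0)=V_0$, induction gives $u\geq V_{j(t)}\geq V_M$ throughout the rising phase.

\emph{Second step: the current falls.} We now compare cumulative masses. Let
\[D_k(x,t):=\int_0^xc(y)(1+ky)\big(u(y,t)-V_M(y)\big)\,dy.\]
By the first step, all the $D_k$ are nonnegative when the falling phase begins. While $j=k$, integration by parts and the condition $u_x(0)=ku(0)$ give
\begin{align*}
\partial_tD_k&=(1+kx)u_x-ku+k^2\big(x+\tfrac k2x^2\big)\\
&=(1+kx)^2\,\partial_x\Big(\frac{\partial_xD_k}{c\,(1+kx)^2}\Big)+R_k[V_M].
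\end{align*}
Moreover $D_k(0,t)=0$ and $\partial_xD_k(1,t)=0$. By (iv) and the maximum principle, $D_k$ remains nonnegative while $j=k$.

Suppose that the current then drops to $k'<k$. The function $\rho=(1+k'x)/(1+kx)$ is positive and decreasing, so
\[D_{k'}(x)=\rho(x)D_k(x)-\int_0^x\rho'D_k\geq0.\]
Thus $D_{j(t)}(\cdot,t)\geq0$ at all times. Dividing by $x$ and letting $x\to0$, we obtain $u(0,t)\geq V_M(0)$.

\subsection{Optimality of wedges}

If $M\leq a_1$, we use the constant current $M$. Let $M>a_1$ and $c=e^{x/\e}$. We first apply the current $a_1$ until a time $t_0$ at which $u\leq V_{a_1}+\e$. We then solve
\[\dot\ell=-e^{-\ell/\e},\qquad \ell(t_0)=1,\]
until the time $T$ at which $\ell=\ell_M$, and we apply the increasing current $j=\kappa(\ell)$.

Let $\Lambda$ be the Lipschitz constant of $\kappa^2$ on $[\ell_M,1]$, and set
\[w(x,t):=V_{j(t)}(x)+\e+\Lambda\e^2(1-x^2)+\Lambda\e(1-\ell(t)).\]
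This function is $C^2$ in $x$ and $C^1$ in $t$. For $x<\ell$, differentiating the Taylor polynomial gives
\[c\,\partial_tV_{j(t)}=\tfrac12(\kappa^2)'(\ell)\,(\ell-x)^2e^{-(\ell-x)/\e}\geq-\Lambda\e^2,\]
so that $cw_t-w_{xx}-j^2\geq\Lambda\e^2$. For $x\geq\ell$ we have $V_{j(t)}=\theta$, and
\[cw_t-w_{xx}-j^2\geq\Lambda\e\, e^{(x-\ell)/\e}-\big(\kappa(\ell)^2-\kappa(x)^2\big)\geq0.\]
Finally, $w_x(0,t)=jV_j(0)\leq jw(0,t)$ and $w(1,t)\geq\tau$. Hence $u\leq w$ on $[t_0,T]$, and $u(0,T)\leq V_M(0)+\e+\Lambda(\e+\e^2)$. We conclude by letting $\e\to0$.\qed

\section{Arbitrary currents (proof of Theorem~\ref{Th:General})}\label{Se:General}

\paragraph{The adjoint states.} Assume \eqref{Eq:Smooth}, and put $J(s):=j(T-s)$. Let $g\geq0$ be smooth, nonincreasing, constant near $0$ and zero near $1$, with $\int_0^1cg=1$. Let $G$ solve
\[cG_s=G_{xx},\qquad G_x(0,s)=J(s)G(0,s),\qquad G(1,s)=0,\qquad G(\cdot,0)=g.\]
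Let $N$ solve the same problem with $J=0$. Both functions are smooth. For $s>0$ they are positive on $[0,1)$, and their slopes at $x=1$ are negative by Hopf's lemma. Hence $z:=G/N$ extends smoothly to $[0,1]\times(0,T]$. Define
\[p(s):=\int_0^1cG(\cdot,s)-\int_0^sG_x(1,r)\,dr.\]
Then $p(0)=1$, $p'=-JG(0,\cdot)$ and $0<p\leq1$. Differentiating $\int_0^1 cG(\cdot,T-t)u(\cdot,t)$ in $t$, we find
\begin{equation}\label{Eq:Dual}
\int_0^1cg\,u(\cdot,T)=\int_0^TJ^2\int_0^1G\,dx\,ds+\tau p(T).
\end{equation}

\begin{lemma}\label{Le:Ratio}
For $s>0$, the function $z(\cdot,s)$ is nondecreasing, and $z(0,s)\leq p(s)$.
\end{lemma}

\begin{proof}
Choose $s_0>0$ such that $J=0$ on $[0,s_0]$, so that $z=1$ there. The function $\omega:=G_xN-GN_x=N^2z_x$ satisfies $\omega_x=cN^2z_s$. Therefore
\[\omega_s=N^2\Big(\frac{\omega_x}{cN^2}\Big)_x+2\frac{N_s}N\,\omega\qquad\text{in }(0,1)\times(s_0,T].\]
The coefficient $N_s/N$ is bounded on this set, because $N_s(1,s)=0$ and $N_x(1,s)<0$. We have $\omega=0$ at $s=s_0$ and at $x=1$, while $\omega=JGN\geq0$ at $x=0$. For large $K$, the equation rules out a negative minimum of $e^{-Ks}\omega$. Thus $\omega\geq0$.

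Let $0<r\leq s$. By the first part, $G\leq z(1,r)N$ at time $r$. Since $J\geq0$, this inequality persists at later times, so $z(0,s)\leq z(1,r)$. As $G_x(1,r)=z(1,r)N_x(1,r)$, we obtain
\[p(s)\geq z(0,s)\Big(\int_0^1cN(\cdot,s)-\int_0^sN_x(1,r)\,dr\Big)=z(0,s).\qedhere\]
\end{proof}

\paragraph{Reduction to a quadratic problem.} Set $i(s):=J(s)z(0,s)/\sqrt{p(s)}$ and $P:=\sqrt{p(T)}$. Lemma~\ref{Le:Ratio} and the equation for $p$ give
\[0\leq i\leq M,\qquad J^2\int_0^1G\geq i^2\int_0^1N,\qquad \int_0^Ti\,N(0,s)\,ds=2(1-P).\]
The flux $\varphi:=-N_x$ solves $\varphi_s=(\varphi_x/c)_x$ with nonnegative initial and boundary values, so $\varphi\geq0$. Furthermore,
\[N(0,s)=\int_0^1\varphi\,dx,\qquad\int_0^1N\,dx=\int_0^1x\varphi\,dx,\qquad \int_0^T\varphi(x,s)\,ds=\int_0^xc\,\big(g-N(\cdot,T)\big)\leq1.\]
For $0<\mu\leq2M$, it follows that
\begin{align*}
2\mu(1-P)-\int_0^Ti^2\int_0^1N&=\int_0^1\!\!\int_0^T(\mu i-xi^2)\varphi\,ds\,dx\\
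&\leq\int_0^1\max_{0\leq k\leq M}(\mu k-xk^2)\,dx=\mu^2\Big(\frac38+\frac14\log\frac{2M}\mu\Big).
\end{align*}
We insert this in \eqref{Eq:Dual}, use $\tau P^2-2\mu P\geq-\mu^2/\tau$, and let $cg$ concentrate at $0$. This yields
\[u(0,T)\geq2\mu-\mu^2\Big(\frac1\tau+\frac38+\frac14\log\frac{2M}\mu\Big).\]
Take the infimum over $c$, $j$ and $T$, and choose $\mu=m_*(M)$, which lies in $(0,\tau]\subset(0,2M]$. This proves \eqref{Eq:General}.

\paragraph{Conclusion.} Inequality \eqref{Eq:General} implies $4/m_*\leq\log M+\log\log M+O(1)$. By Theorem~\ref{Th:Pulse},
\[4/m_*\geq4/m_{\rm pulse}=\log M-2\log\log M+O(1).\]
Hence $m_*\sim4/\log M$.\qed

\section{The uniform leg (proof of Theorem~\ref{Th:Uniform})}\label{Se:Uniform}

In this section $c\equiv1$, and constants are independent of $M$, $j$ and $T$.

\subsection{Similarity variables}

Let $s=T-t$, $\sigma=\log(1/s)$, $y=x/\sqrt s$ and $j=a(\sigma)/\sqrt s$. The equation and the junction condition become
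\[u_\sigma=\cL u+a^2,\qquad u_y|_{y=0}=a\,u|_{y=0},\qquad\text{where }\cL:=\partial_{yy}-\frac y2\partial_y.\]
We have $\cL f=(\gamma f')'/\gamma$, where $\gamma(y):=\pi^{-1/2}e^{-y^2/4}$ is a probability density on $(0,\infty)$. Define $\psi$ by $\psi(0)=0$ and $\gamma\psi'=\int_y^\infty\gamma$. Then
\[\cL\psi=-1,\qquad\psi'(0)=\sqrt\pi,\qquad0<\psi'\leq\min(\sqrt\pi,2/y).\]
Set
\[\beta:=\int_0^\infty\psi\gamma,\qquad\Psi(y):=\int_0^y(\psi-\beta)\gamma,\qquad\psi_2(y):=\int_0^y\frac\Psi\gamma,\]
so that $\cL\psi_2=\psi-\beta$ and $\psi_2(0)=\psi_2'(0)=0$.

\begin{lemma}\label{Le:Beta}
We have $\beta=\int_0^\infty(\psi')^2\gamma=2\log2$. Moreover, $-4\gamma\leq\Psi\leq0$ and $-4y\leq\psi_2\leq0$.
\end{lemma}

\begin{proof}
The first identity is an integration by parts. With $y=2r$, it gives
\[\beta=\frac8{\sqrt\pi}\int_0^\infty\!\!\int_r^\infty\!\!\int_r^\infty e^{r^2-\xi^2-\eta^2}\,d\xi\,d\eta\,dr.\]
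Replacing $(\xi,\eta)$ by $(r\xi,r\eta)$ and integrating in $r$, we find
\[\beta=2\int_1^\infty\!\!\int_1^\infty\frac{d\xi\,d\eta}{(\xi^2+\eta^2-1)^{3/2}}=2\int_1^\infty\frac{d\xi}{\xi(\xi+1)}=2\log2.\]
As $\psi$ is increasing with mean $\beta$, we have $\Psi\leq0$. Finally, $-\Psi(y)\leq\int_y^\infty\sqrt\pi\,\xi\gamma(\xi)\,d\xi=2\sqrt\pi\,\gamma(y)$.
\end{proof}

\subsection{Construction of an almost optimal current}

\begin{lemma}\label{Le:LF}
Let $0<a\leq1$, and let $j(t)=a/\sqrt{1-t}$ for $t<1$. Then $\limsup_{t\to1}u(0,t)\leq\sqrt\pi\,a$.
\end{lemma}

\begin{proof}
Take $T=1$, $\eta=a/3$ and $h=1+\eta(\psi+y)$. Then $h'(0)\leq a$, $h\leq1+y$ and $-\cL h=\eta(1+y/2)\geq\eta h/2$. Hence
\[w=\sqrt\pi\,a+a^2\psi+\frac\tau\eta\,e^{-\eta\sigma/2}h\]
satisfies $w_\sigma\geq\cL w+a^2$, and $w_y\leq aw$ at $y=0$. We also have $w\geq\tau$ at $\sigma=0$ and at $y=e^{\sigma/2}$. Thus $u\leq w$.
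\end{proof}

We now let $a$ decrease with the temperature. Let $q(\sigma)$ solve
\begin{equation}\label{Eq:q}
q'+\beta p'=a^2-p,\qquad q(\sigma_0)=q_0,\qquad\text{where }p:=\frac{q^2}{2\pi},\quad a:=\frac q{2\sqrt\pi}+16q^3.
\end{equation}
This is an autonomous equation of the form
\begin{equation}\label{Eq:q2}
\Big(1+\frac{\beta q}\pi\Big)q'=-\frac{q^2}{4\pi}\big(1+O(q^2)\big).
\end{equation}
In particular $p''\sim3q^4/(16\pi^3)$ as $q\to0$. We fix $q_0$ so small that $q$ decreases to $0$, with $|p''|\leq q^4$ and $|(q^4)'|\leq q^4/4$. Define
\[w:=q+p\psi+p'\psi_2+16q^4y.\]
At $y=0$ we have $w_y=\sqrt\pi\,p+16q^4=aw$. By \eqref{Eq:q} and Lemma~\ref{Le:Beta},
\[w_\sigma-\cL w-a^2=p''\psi_2+16y\Big((q^4)'+\frac{q^4}2\Big)\geq0.\]
Since $p'\psi_2\geq0$, we also have $w\geq q+16q^4e^{\sigma/2}x$, and $q^4e^{\sigma/2}$ is increasing.

By Lemma~\ref{Le:LF}, a fixed bounded current gives $u(0,t_1)<q_0$ at some time $t_1$. Then $u(x,t_1)\leq q_0+Kx$ for some $K\geq\tau$. Choose $\sigma_0$ such that $16q_0^4e^{\sigma_0/2}\geq K$, set $T=t_1+e^{-\sigma_0}$, and continue with the current $j=ae^{\sigma/2}$. Then $u\leq w$ at $t=t_1$ and at $x=1$. By comparison, $u(0,t)\leq q(\sigma)$ for $t_1\leq t<T$.

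From \eqref{Eq:q2} we get $q\sim4\pi/\sigma$ and $(4\pi/q-4\beta\log q)'=1+O(\sigma^{-2})$. Therefore
\[4\pi/q=\sigma-4\beta\log\sigma+O(1).\]
For large $M$, we stop when $j$ first reaches $M$. This happens at $\sigma=2\log M+2\log\log M+O(1)$, whence
\begin{equation}\label{Eq:Half}
\frac{2\pi}{m_1(M)}\geq\log M-(2\beta-1)\log\log M-C.
\end{equation}

\subsection{The matching lower bound on the temperature}

Assume \eqref{Eq:Smooth}. By delaying the current, we may take $T\geq1$. We follow a weighted average of $v:=\log(u/\tau)$, which solves
\[v_t=v_{xx}+v_x^2+j^2/u,\qquad v_x(0,t)=j,\qquad v(1,t)=0.\]

\emph{First step: the weight.} Let
\[N(x,s):=s^{-1/2}\sum_{n\in\mathbb Z}(-1)^n\gamma\Big(\frac{x-2n}{\sqrt s}\Big)\]
be the heat kernel issued from $0$, with $N_x(0,s)=N(1,s)=0$. Its mass $\nu(s):=\int_0^1N$ lies in $(0,1]$. As $s\to0$, we have $\nu=1+O(s)$, and $N=(1+O(s))s^{-1/2}\gamma(y)$ uniformly for $x\leq1/2$. As $s\to\infty$, the eigenfunction expansion shows that $N(0,s)^2/\nu(s)$ decays exponentially.

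Fix a smooth function $0\leq\chi\leq1$, equal to $1$ near $0$ and supported in $[0,1/2)$. For a small $s_0$, let $\e(s)$ be smooth, with $\e=4/\sigma$ for $s\leq s_0/2$, $\e=0$ for $s\geq s_0$, and $0\leq\e\leq4/\sigma$ in between. Set
\[Q:=\e(s)\chi(x)\Psi(y),\qquad\mu:=N+Q_x,\qquad b:=Q_{xx}-Q_s.\]
By Lemma~\ref{Le:Beta}, $-C\e\gamma\leq\sqrt s\,Q_x\leq C\e(1+y)\gamma$. We can thus fix $s_0$ so that $\mu>0$ on $[0,1)$ for all $s$. Moreover $\int_0^1\mu=\nu$, and $\mu\to\delta_0$ as $s\to0$. Define
\[\mathcal A(s):=\int_0^{1/2}\frac{b^2}{4\mu}\,dx,\qquad \mathcal B(s):=\frac{\mu(0,s)^2}{4\nu(s)}.\]
Both functions are integrable on $(s_0/2,\infty)$.

For $s\leq s_0/2$, the identities $\Psi''+\frac y2\Psi'=\psi'\gamma$ and $s\e'=\e^2/4$ give
\[sb=\e\chi\psi'\gamma-\tfrac14\e^2\chi\Psi+\e\big(2\sqrt s\,\chi'(\psi-\beta)\gamma+s\chi''\Psi\big).\]
Since $\psi\leq C\sigma$ for $x\leq1$, we deduce that $s|b|\leq(\e\psi'+C\e^2)\gamma$. In the same range of $s$, we have $\sqrt s\,\mu\geq(1-C\e)\gamma$ on $[0,1/2]$ and $\sqrt{\pi s}\,\mu(0,s)=1-\beta\e+O(s)$. Using $\int(\psi')^2\gamma=\beta$, we obtain
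\begin{equation}\label{Eq:AB}
s\mathcal A\leq\frac{4\beta}{\sigma^2}+\frac C{\sigma^3},\qquad s\mathcal B\leq\frac1{4\pi}\Big(1-\frac{8\beta}\sigma\Big)+\frac C{\sigma^2}.
\end{equation}

\emph{Second step: a differential inequality that does not involve the current.} Let $\Phi(t):=\int_0^1\mu(x,T-t)v(x,t)\,dx$. We have $\mu_s=(N_x+Q_s)_x$, and $N_x+Q_s=0$ at $x=0$. Integrating by parts,
\begin{equation}\label{Eq:Phi}
\Phi'=\int_0^1(\mu v_x^2-bv_x)+j^2\int_0^1\frac\mu u-j\mu(0,s)\geq-\mathcal A+j^2\int_0^1\frac\mu u-j\mu(0,s).
\end{equation}
Set $W:=\tau^{-1}\max(1,e^{-\Phi})$. When $\Phi\leq0$, Jensen's inequality and $\nu\leq1$ give
\[\int_0^1\frac\mu u\geq\frac\nu\tau e^{-\Phi/\nu}\geq\nu W.\]
Minimising over $j$ in \eqref{Eq:Phi} then yields $\Phi'\geq-\mathcal A-\mathcal B/W$. Hence, for almost every $t$,
\[\frac{dW}{dt}\leq\mathcal AW+\mathcal B,\qquad W(0)=1/\tau.\]
By Gronwall's lemma, $W\leq C$ at $s=s_0/2$. After that time we use $dW/d\sigma\leq s\mathcal AW+s\mathcal B$ together with \eqref{Eq:AB}. Gronwall's lemma first gives $W\leq C\sigma$. Substituting this bound gives $4\pi W\leq\sigma+C\log\sigma$. A second substitution gives $4\pi\,dW/d\sigma\leq1-4\beta/\sigma+C\sigma^{-2}\log\sigma$, so that
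\begin{equation}\label{Eq:W}
4\pi W\leq\sigma-4\beta\log\sigma+C.
\end{equation}

\emph{Third step: the last instants.} Let $M$ be large and $s_1=(M\log M)^{-2}$. By \eqref{Eq:Phi}, $\Phi'\geq-\mathcal A-M\mu(0,s)$. Since $\Phi(t)\to v(0,T)$ as $t\to T$, we get
\[v(0,T)\geq\Phi(T-s_1)-\frac C{\log(1/s_1)}-CM\sqrt{s_1}\geq\Phi(T-s_1)-\frac C{\log M}.\]
Thus $1/u(0,T)\leq(1+C/\log M)\,W(T-s_1)$. Applying \eqref{Eq:W} at $\sigma=2\log M+2\log\log M$, we conclude that
\[\frac{2\pi}{u(0,T)}\leq\log M-(2\beta-1)\log\log M+C.\]
Together with \eqref{Eq:Half} and $\beta=2\log2$, this proves the theorem.\qed

\section{Time averages (proof of Theorem~\ref{Th:Average})}\label{Se:Average}

Assume \eqref{Eq:Smooth} and write $u_0:=u(0,\cdot)$. Constants now depend on $c$ and $M$. We decompose
\[u=\tau x+h+(1-x)z,\]
where $h$ solves $ch_t=h_{xx}+j^2$ with zero initial and Dirichlet data. Then $z(0,\cdot)=u_0$, and the junction condition becomes
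\begin{equation}\label{Eq:Junction}
1+j=\frac{\tau+h_x(0,\cdot)}{u_0}+\frac{z_x(0,\cdot)}{z(0,\cdot)}.
\end{equation}

\paragraph{The conduction term.} The function $(1-x)z$ solves the homogeneous equation and vanishes at $x=1$. By Lemma~\ref{Le:Basic} and comparison, $\tau/(1+M)\leq z\leq\tau+M^2/2$. Since $c(1-x)^2z_t=((1-x)^2z_x)_x$,
\[\frac d{dt}\int_0^1c(1-x)^2\log z=\int_0^1(1-x)^2\frac{z_x^2}{z^2}-\frac{z_x(0,t)}{z(0,t)}.\]
The last term of \eqref{Eq:Junction} therefore has average at least $-C/T$.

\paragraph{The Joule term.} Let $H$ be the function $h$ corresponding to $j\equiv1$. It increases with $t$, and converges exponentially in $C^1$ to $x(1-x)/2$. So $K(t):=H_x(0,t)$ increases from $0$ to $1/2$, and $\int_0^\infty r\,dK(r)<\infty$. By Duhamel's formula, extending $j$ by $0$ to negative times,
\[h_x(0,t)=\int_0^\infty j(t-r)^2\,dK(r).\]
For every $r\geq0$, the Cauchy--Schwarz inequality gives
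\[\langle u_0\rangle\Big\langle\frac{j(\cdot-r)^2}{u_0}\Big\rangle\geq\langle j(\cdot-r)\rangle^2\geq\langle j\rangle^2-\frac{2M^2r}T.\]
We also have $\langle u_0\rangle\langle1/u_0\rangle\geq1$. Averaging \eqref{Eq:Junction} and multiplying by $\langle u_0\rangle$, we obtain
\[\langle u_0\rangle(1+\langle j\rangle)\geq\tau+\tfrac12\langle j\rangle^2-C/T.\]
This is the first claim. The second follows from $U\geq u_*$ and Lemma~\ref{Le:Basic}.\qed

\section{Conclusion and open problems}

In the standard model, supercooling is limited only by the peak current. The inverse temperature grows like the logarithm of that current, at rate $1/(2\pi)$ in a uniform leg and at rate $1/4$ for the best shapes. None of this gain survives time averaging. We close with three questions that are not settled here.
\begin{enumerate}
\item Is $m_*(M)=m_{\rm pulse}(M)$ for every $M$? We have only shown that their ratio tends to $1$ as $M\to\infty$. The comparison of masses in section~\ref{Se:Pulse} does not carry through a second rise of the current.
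\item Real materials have temperature-dependent coefficients and contact resistances, which must eventually stop the logarithmic gain. What replaces Theorem~\ref{Th:Pulse} in that setting?
\item Lemma~\ref{Le:Ratio} is one-dimensional. Can a three-dimensional design, for instance with fins attached to the junction, improve the constant $4$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BI} V.~P. Babin and E.~K. Iordanishvili, Enhancement of thermoelectric cooling in nonstationary operation, \emph{Sov. Phys. Tech. Phys.} 14 (1969), 293.
\bibitem{Bian} Z.~Bian, H.~Wang, Q.~Zhou and A.~Shakouri, Maximum cooling temperature and uniform efficiency criterion for inhomogeneous thermoelectric materials, \emph{Phys. Rev. B} 75 (2007), 245208.
\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 780--783.
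\bibitem{HRJ} G.~E. Hoyos, K.~R. Rao and D.~Jerger, Fast transient response of novel Peltier junctions, \emph{Energy Conversion} 17 (1977), 45--54.
\bibitem{Ioffe} A.~F. Ioffe, \emph{Semiconductor Thermoelements and Thermoelectric Cooling}, Infosearch, London, 1957.
\bibitem{KM} S.~Karlin and J.~McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959), 1141--1164.
\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LF} K.~Landecker and A.~W. Findlay, Study of the fast transient behaviour of Peltier junctions, \emph{Solid-State Electron.} 3 (1961), 239--260.
\bibitem{PA} A.~J. Piggott and J.~S. Allen, Peltier supercooling with isosceles current pulses: a response surface perspective, \emph{ECS J. Solid State Sci. Technol.} 6 (2017).
\bibitem{Snyder} G.~J. Snyder, J.-P. Fleurial, T.~Caillat, R.~Yang and G.~Chen, Supercooling of Peltier cooler using a current pulse, \emph{J. Appl. Phys.} 92 (2002), 1564--1569.
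\bibitem{SF} L.~S. Stilbans and N.~A. Fedorovich, The operation of refrigerating thermoelectric elements in nonstationary conditions, \emph{Sov. Phys. Tech. Phys.} 3 (1958), 460.
\bibitem{TMZR} T.~Thonhauser, G.~D. Mahan, L.~Zikatanov and J.~Roe, Improved supercooling in transient thermoelectrics, \emph{Appl. Phys. Lett.} 85 (2004), 3247--3249.
\bibitem{Vazquez} J.~L. V\'azquez, Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations, \emph{Adv. Nonlinear Stud.} 5 (2005), 87--131.
\bibitem{Yang} R.~Yang, G.~Chen, A.~R. Kumar, G.~J. Snyder and J.-P. Fleurial, Transient cooling of thermoelectric coolers and its applications for microdevices, \emph{Energy Convers. Manage.} 46 (2005), 1407--1421.
\end{thebibliography}
\end{document}
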